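# Crossing Equations and Critical Amplitudes for the Transverse Ising Model on a Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact relations among the critical energy levels of the transverse Ising model on a square torus are derived from the finite-size scaling hypothesis. Together with published Monte Carlo data and rough positions for the higher levels, they give the universal amplitudes $A_0/v=0.351(2)$ for the ground-state energy and $A_1/v=1.227(2)$ for the energy gap. The error in the first is ten times smaller than that found by exact diagonalization, and four to five times smaller than that of the best later simulation known to us.

## 1. Introduction

Hamer (2000) diagonalized the transverse Ising model on periodic $L\times L$ lattices with $L\le6$. Besides the critical point and indices, he estimated the amplitudes in the critical laws

$$\epsilon_{0,L}\sim\epsilon_0^*-\frac{A_0}{L^3},\qquad F_L\sim\frac{A_1}{L}\tag{1.1}$$

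for the ground-state energy per site and the gap. He found $A_1=1.39(1)$, a velocity $v=0.99(3)$, and a universal Casimir amplitude $A_0/v=0.35(2)$. The purpose of this paper is to determine the universal amplitudes more accurately, by means of exact relations which tie them to the rest of the spectrum.

The critical point and indices have since been fixed very precisely: $1/x_c=3.044330(6)$ (Huang et al 2020) and $\nu=0.62997097(12)$ (Chang et al 2025). We do not improve on these. The amplitudes have advanced much less:

- Simulations of the classical 3D model give $A_0/v=0.36(1)$, or $0.357(8)$ for rods of aspect ratio 8 (Hucht et al 2011).
- Weigel and Janke (1999) found $A_1/v=1.222(5)$. Matos (2026) found $1.2302(10)$ at $L=32$, without extrapolating in $L$.
- Schuler et al (2016) computed many levels of the quantum model, with $A_1/v\simeq1.28$. The $\epsilon$-expansion has been carried to one loop (Whitsitt et al 2017).

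In (1+1)D, the freedom to choose the time direction on a torus constrains the spectrum strongly (Cardy 1986). The constraints can be expanded about the symmetric point (Hellerman 2011) and extended to twisted sectors (Lin and Shao 2019). In higher dimensions a change of time direction generally changes the shape of the spatial torus. It has therefore been used mainly for asymptotic formulae and inequalities (Shaghoulian 2016, Belin et al 2017, Luo and Wang 2023). The closest earlier result is that of Hucht et al (2011), who showed that the critical Casimir force vanishes for a periodic cube. This is equivalent to the first of our sum rules.

Our observation is that there are continuous families of three-tori with *two different square sections*. They give crossing equations which involve the spectra of the square torus alone. As far as we know, these equations and their use to fix the amplitudes are new.

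The equations are derived in Section 2. In Section 3 they are solved for the lowest levels, in the spirit of the truncation method of Gliozzi (2013). Section 4 compares the results with earlier estimates, and the Appendix tests the equations on a free field.

## 2. Method

Consider

$$H=\sum_i\bigl(1-\sigma_3(i)\bigr)-x\sum_{\langle ij\rangle}\sigma_1(i)\sigma_1(j)\tag{2.1}$$

at $x=x_c$. Each direction may be periodic (P) or antiperiodic (A), giving three sectors PP, PA and AA. In PA the antiperiodic direction is $y$.

We write an eigenvalue as $L^2\epsilon_0^*+vE/L$ and its momentum as ${\bf p}/L$, with ${\bf p}=2\pi{\bf k}$. The spin-flip parity is $Q=\pm1$. Odd states have half-odd-integer $k$ along an antiperiodic direction. The PP ground state has $E=-A$, where $A\equiv A_0/v$.

With time measured so that $v=1$, a Euclidean torus is specified by a lattice of periods $\Lambda\subset\mathbb R^3$ and by a multiplicative sign $\chi({\bf w})$ which the spin acquires around each period ${\bf w}$. Let $Z(\Lambda,\chi)$ be the scaling limit of the partition function with the bulk factor removed. We make the usual finite-size scaling assumptions (Privman and Fisher 1984), which also underlie the universality of $A_0/v$.

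**(i)** $Z$ is invariant under rotations, reflections and dilatations.

**(ii)** Let ${\bf e}_1,{\bf e}_2,{\bf w}$ be a basis of $\Lambda$. Let ${\bf w}$ have height $\beta>0$ above the plane of ${\bf e}_1,{\bf e}_2$, and projection ${\bf t}$ onto it. Then

$$Z=\sum_n\eta_n\,e^{-\beta E_n+i{\bf p}_n\cdot{\bf t}}.\tag{2.2}$$

The sum runs over the states of the torus spanned by ${\bf e}_1,{\bf e}_2$, with boundary conditions $\chi({\bf e}_1),\chi({\bf e}_2)$. Here $\eta_n=1$ if $\chi({\bf w})=1$, and $\eta_n=Q_n$ otherwise. The sum converges absolutely, with locally uniform bounds, also when powers of $E$ and ${\bf p}$ are inserted.

The rest of this section follows from (i) and (ii) without approximation.

**Crossing between sectors.** For $|\theta|<\pi/2$, take

$${\bf e}_1=(1,0,0),\qquad{\bf e}_2=(0,1,0),\qquad{\bf e}_3=(0,\sin\theta,\cos\theta).$$

Since ${\bf e}_2$ and ${\bf e}_3$ are unit vectors perpendicular to ${\bf e}_1$, there is a reflection which exchanges them and fixes ${\bf e}_1$. The signs $(\chi_1,\chi_2,\chi_3)$ and $(\chi_1,\chi_3,\chi_2)$ therefore give the same $Z$. Applying (2.2) to the cases $(+,+,-)$ and $(-,-,+)$ gives

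$$\sum_{\rm PP}Q\,e^{-E\cos\theta+ip_y\sin\theta}=\sum_{\rm PA}e^{-E\cos\theta+ip_y\sin\theta},\tag{2.3}$$

$$\sum_{\rm AA}e^{-E\cos\theta+ip_y\sin\theta}=\sum_{\rm PA}Q\,e^{-E\cos\theta+ip_x\sin\theta}.\tag{2.4}$$

In the last sum the shift is along the periodic direction, which we have named $x$.

**Crossing within the periodic sector.** Replace ${\bf e}_3$ by ${\bf w}=\frac12(1,\sin\theta,\cos\theta)$, take all signs positive, and put ${\bf w}'={\bf e}_1-{\bf w}$. Then ${\bf w}$ and ${\bf w}'$ are orthogonal and have length $1/\sqrt2$, and ${\bf w},{\bf w}',{\bf e}_2$ is a second basis.

The vector ${\bf e}_2$ has height $\cos\theta$ above the plane of ${\bf w},{\bf w}'$, and projection $({\bf w}-{\bf w}')\sin\theta$ onto it. Dilating the second description by $\sqrt2$, we obtain

$$\sum_{\rm PP}e^{-\frac12E\cos\theta+\frac i2(p_x+p_y\sin\theta)}=\sum_{\rm PP}e^{-\sqrt2E\cos\theta+i(p_x-p_y)\sin\theta}.\tag{2.5}$$

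**Sum rules.** Regard $Z$ for a rectangular box as a function of the sides $L_1,L_2,L_3$. Any side may serve as time, so by (ii) each $\partial_iZ$ and $\partial_i^2Z$ exists and is locally bounded. Hence $Z$ is continuous, and its difference quotients converge locally uniformly to $\partial_iZ$. Thus $Z$ is continuously differentiable.

Invariance under dilatations now gives

$$(\partial_1+\partial_2+\partial_3)Z=0\quad\text{at }L_1=L_2=L_3=1.\tag{2.6}$$

Each term equals $-\sum\eta Ee^{-E}$, taken in the sector fixed by the other two signs.

Write $[X]_S=\sum_{n\in S}X_ne^{-E_n}$. The four inequivalent choices of signs in (2.6) give $I_1$, $I_2$, $I_4$ and $I_7$ below. The terms of order $\theta^0$ and $\theta^2$ in (2.3) and (2.4) give the other four:

$$\begin{aligned}
I_1&\equiv[E]_{\rm PP}=0,\\
I_2&\equiv[QE]_{\rm AA}=0,\\
I_3&\equiv[Q]_{\rm PP}-[1]_{\rm PA}=0,\\
I_4&\equiv[QE]_{\rm PP}+2[E]_{\rm PA}=0,\\
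I_5&\equiv[Q(E-p_y^2)]_{\rm PP}-[E-p_y^2]_{\rm PA}=0,\\
I_6&\equiv[1]_{\rm AA}-[Q]_{\rm PA}=0,\\
I_7&\equiv[E]_{\rm AA}+2[QE]_{\rm PA}=0,\\
I_8&\equiv[E-p_y^2]_{\rm AA}-[Q(E-p_x^2)]_{\rm PA}=0.
\end{aligned}\tag{2.7}$$

The argument for (2.6) applies equally to a face-centred box. At $L_i=\sqrt2$ its layers are unit square lattices, with $\beta=1/\sqrt2$ and ${\bf t}=(\frac12,\frac12)$. The three derivatives are equal, so

$$\sum_{\rm PP}(-1)^{k_x+k_y}E\,e^{-E/\sqrt2}=0.\tag{2.8}$$

We shall solve (2.7), whose sums converge fastest, and keep (2.5) and (2.8) as checks.

## 3. Results

### 3.1 Input data

Let $a$ denote the gap of a level above the ground state of its own sector. No new simulation is used, and all the arithmetic can be checked by hand.

The main input is the ratio of the partition functions of a critical cube with one antiperiodic direction and with none. Its value is $R=0.5425(1)$ (Hasenbusch 2010), which supplies a ninth equation,

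$$I_0\equiv[Q-R]_{\rm PP}=0.\tag{3.1}$$

We also use the lowest even PP gap, $a=4.48(3)$. This is the reciprocal of the correlation-length amplitude $0.2232(16)$ of Weigel and Janke (1999).

The levels are labelled as in the $\epsilon$-expansion (Schuler et al 2016, Whitsitt et al 2017). They are Fock states of one scalar field, and in the PP sector the zero mode is an anharmonic oscillator. The three ground-state energies and the six remaining gaps below 7 are our nine unknowns (Table 1).

The higher levels have small weights, and rough positions suffice for them. We *assume* that they lie in the windows of Table 2, which are constructed as follows.

- One-particle levels are placed at $({\bf p}^2+M^2)^{1/2}\pm0.2$. The constant $M^2$ is fitted to the lowest moving particle in the sector.
- Multi-particle levels are placed at the sum of the one-particle gaps plus a contact repulsion, with a window of $\pm0.6$. As in first-order $\phi^4$ theory, a pair costs $U$ if its momenta differ and $U/2$ if they coincide. Two degenerate pairs with equal total momentum mix, with shifts $0$ and $2U$.
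- We take $U=1.6$, because the odd and even AA gaps of Weigel and Janke, $4.220(14)$ and $11.55(4)$, give $2U\simeq3.1$.
- The third excitation of the zero mode is placed at $8.3\pm0.6$. The lower end corresponds to a level spacing which has stopped growing.

The one-particle gaps needed here are rounded values from Table 1. A window of $\pm0.6$ lets a weight change by a factor of 1.8 in either direction.

### 3.2 Solution of the equations

With the higher levels at the centres of their windows, (2.7) and (3.1) are solved by the values in Table 1.

**Table 1.** The lowest levels. Each multiplet has $g$ states, obtained by changing the signs of the components of ${\bf k}$ and, in PP and AA, by interchanging them.

| Sector | Ground-state $E$ | $Q$ | ${\bf k}$ | $g$ | $a$ |
|---|---|---|---|---|---|
| PP | $-0.35128$ | $-$ | $(0,0)$ | 1 | 1.2271 |
| | | $+$ | $(0,0)$ | 1 | 4.48 (input) |
| | | $-$ | $(1,0)$ | 4 | 6.471 |
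| PA | $0.09628$ | $-$ | $(0,\frac12)$ | 2 | 2.9377 |
| | | $+$ | $(0,1)$ | 2 | 6.729 |
| | | $-$ | $(1,\frac12)$ | 4 | 6.896 |
| AA | $0.27065$ | $-$ | $(\frac12,\frac12)$ | 4 | 4.1725 |

**Table 2.** The higher levels. The last three columns give the contribution $T$ to $A$, defined in Section 3.3, and its change at the two ends of the window, in units of $10^{-4}$.

| Sector | $Q$ | ${\bf k}$ | $g$ | $a$ | $T$ | Lower end | Upper end |
|---|---|---|---|---|---|---|---|
| PP | $-$ | $(0,0)$ | 1 | $8.3\pm0.6$ | 7.2 | +4.9 | −3.0 |
| | $-$ | $(1,1)$ | 4 | $9.0\pm0.2$ | −3.0 | −1.1 | +0.8 |
| | $+$ | $(1,0)$ | 4 | $9.3\pm0.6$ | 15.1 | +11.2 | −6.4 |
| | $+$ | $(1,1)$ | 4 | $11.8\pm0.6$ | 2.0 | +1.6 | −0.9 |
| PA | $+$ | $(0,0)$ | 1 | $7.5\pm0.6$ | 16.8 | +11.6 | −6.9 |
| | $-$ | $(0,\frac32)$ | 2 | $9.4\pm0.2$ | −8.5 | −1.9 | +1.5 |
| | $+$ | $(1,0)$ | 2 | $9.8\pm0.6$ | 4.1 | +2.9 | −1.7 |
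| | $-$ | $(0,\frac32)$ | 2 | $11.2\pm0.6$ | −1.4 | −1.2 | +0.6 |
| | $-$ | $(1,\frac32)$ | 4 | $11.3\pm0.2$ | −2.5 | −0.5 | +0.5 |
| | $+$ | $(1,1)$ | 4 | $11.4\pm0.6$ | 0.8 | +0.5 | −0.3 |
| AA | $+$ | $(0,0)$ | 1 | $8.4\pm0.6$ | 4.5 | +3.2 | −1.9 |
| | $+$ | $(1,1)$ | 4 | $9.2\pm0.6$ | 9.5 | +6.8 | −4.0 |
| | $-$ | $(\frac12,\frac32)$ | 8 | $9.8\pm0.2$ | −1.0 | −0.2 | +0.1 |
| | $+$ | $(1,0)$ | 4 | $10.0\pm0.6$ | 4.4 | +3.2 | −1.9 |
| | $+$ | $(0,0)$ | 1 | 11.55 (measured) | 0.3 | | |

To verify the solution, one sums over both tables, including the ground states:

| Sector, $Q$ | $\sum e^{-a}$ | $\sum ae^{-a}$ | $\sum p_y^2e^{-a}$ | $\sum p_x^2e^{-a}$ |
|---|---|---|---|---|
| PP, $+$ | 1.01173 | 0.05453 | 0.00840 | 0.00840 |
| PP, $-$ | 0.30008 | 0.40628 | 0.14169 | 0.14169 |
| PA, $+$ | 1.00310 | 0.02184 | 0.09618 | 0.00615 |
| PA, $-$ | 0.11027 | 0.34166 | 1.10742 | 0.16179 |
| AA, $+$ | 1.00082 | 0.00753 | 0.01954 | 0.01954 |
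| AA, $-$ | 0.06210 | 0.26160 | 0.63040 | 0.63040 |

The equations $I_0=I_1=I_2=0$ become

$$\frac{0.71165}{1.31181}=0.5425,\qquad\frac{0.46081}{1.31181}=0.35128,\qquad\frac{0.25407}{0.93872}=0.2707.$$

The two traces in $I_3$, $I_4$ and $I_5$ both have logarithm $0.0111$. Their mean energies are $-0.8456$ and $0.4228$, and the mean of $E-p_y^2$ is $-0.6583$ in both.

The two traces in $I_6$, $I_7$ and $I_8$ both have logarithm $-0.2096$. Their mean energies are $0.5239$ and $-0.2619$, and both means in $I_8$ equal $-0.0876$.

### 3.3 Errors

The dependence of $A$ on the inputs can be read off from a single combination $\sum_j\lambda_jI_j=0$. We choose

$$(\lambda_0,\dots,\lambda_8)=(0.3429,\ 0.2373,\ 0.1775,\ -0.5602,\ 0.0521,\ -0.0670,\ 0.2049,\ 0.1085,\ -0.0051).$$

The combination reads $\sum\Phi\,e^{-E}=0$, summed over all three sectors, where to three decimals

$$\begin{aligned}
\Phi_{\rm PP}^+&=0.222E-0.403+0.067p_y^2,\\
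\Phi_{\rm PP}^-&=0.252E+0.031-0.067p_y^2,\\
\Phi_{\rm PA}^+&=0.393E+0.355-0.067p_y^2-0.005p_x^2,\\
\Phi_{\rm PA}^-&=-0.051E+0.765-0.067p_y^2+0.005p_x^2,\\
\Phi_{\rm AA}^+&=0.281E+0.205+0.005p_y^2,\\
\Phi_{\rm AA}^-&=-0.074E+0.205+0.005p_y^2.
\end{aligned}\tag{3.2}$$

The superscript is the parity $Q$. The nine multipliers are fixed by requiring $\partial_E(\Phi e^{-E})$ to equal 1 at the PP ground state and to vanish at the other eight unknown levels. Shifts of those eight levels therefore drop out to first order, leaving

$$\delta A=\sum\delta T-\lambda_0[1]_{\rm PP}\,\delta R,\qquad T=\sum_{\rm multiplet}\Phi\,e^{-E},\tag{3.3}$$

where the first sum runs over the input multiplets.

The errors in $R$ and in the gap $4.48$ contribute $0.6\times10^{-4}$ and $1.5\times10^{-4}$ respectively. Continuing the rules of Section 3.1 above $a=12$ gives terms of both signs, each below about $0.5\times10^{-4}$ and falling rapidly. We allow $3\times10^{-4}$ for these omitted levels.

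The main uncertainty comes from Table 2, although all its levels together contribute only $0.0048$ to $A$. We take the larger change for each window and add all the errors in quadrature. This gives

$$\frac{A_0}{v}=0.351(2).\tag{3.4}$$

If instead every input is moved to the end of its range so that the changes add, (3.3) still gives $0.347<A_0/v<0.357$.

### 3.4 Other amplitudes

Let $a_1$ and $a_3$ be the two odd PP gaps of Table 1. Once $\delta A$ is known, their changes follow from $I_0=I_1=0$. The same treatment of errors gives $a_3=6.47(8)$ and

$$\frac{A_1}{v}=a_1=1.227(2).\tag{3.5}$$

The largest contributions to this error are $0.0010$ from the PA level at 7.5, $0.0010$ from the gap 4.48, $0.0008$ from the PP level at 9.3, and $0.0006$ from the AA level at 9.2.

The free-energy amplitude of the classical periodic cube also follows:

$$\ln Z_{\rm cube}=A+\ln1.3118=0.623(2).\tag{3.6}$$

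There are several checks.

- Schuler et al (2016) give $1.28$ and $6.79$ for $a_1$ and $a_3$. Their ratio, $5.30$, does not depend on the velocity and was not used here. We find $5.27(7)$. This suggests that their larger $A_1/v$ comes from a velocity about 4% too low.
- The lowest AA gap comes out as $4.17(6)$. The measured value, $4.220(14)$, entered only through $U$.
- The contact rule would place the lowest two-particle PA level at $6.68$. The equations, in which it is free, give $6.73$.
- Truncated to the tabulated levels, (2.8) gives $A=0.338$, and (2.5) at $\theta=0$ gives $0.340$. These sums converge more slowly, and the windows and omitted levels make them uncertain by $0.01$ to $0.02$. They agree with (3.4) to that accuracy.

Finally, combining (3.4) and (3.5) with Hamer's $A_1=1.39(1)$ gives, for the Hamiltonian (2.1),

$$v=1.13(1),\qquad A_0=0.398(4).\tag{3.7}$$

His extrapolations $v=0.99(3)$ and $A_0=0.35(2)$ thus both appear to be about 12% low, with the errors cancelling in the ratio.

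His own data also favour a larger $A_0$. One can shift the energies of his Table 1 to the modern $x_c$ with the tabulated derivatives, and solve (1.1) for the pairs of sizes $(3,4)$, $(4,5)$ and $(5,6)$. The results are $0.454$, $0.427$ and $0.414$, which extrapolate to about $0.39$ with a $1/L^2$ correction. The slower correction, of order $L^{-0.83}$, cannot be resolved at these sizes.

## 4. Conclusions

The critical spectra of the square torus obey the closed crossing equations (2.3)–(2.5) and the sum rules (2.7) and (2.8). The amplitudes obtained from them are compared with earlier values in Table 3.

**Table 3.** Universal amplitudes. ED = exact diagonalization; MC = Monte Carlo.

| Source | $A_0/v$ | $A_1/v$ | $\ln Z_{\rm cube}$ |
|---|---|---|---|
| ED, Hamer (2000) | 0.35(2) | 1.40(4) | |
| MC, quoted by Yurishchev (1997) | | 1.30(3) | 0.625(5) |
| MC, Weigel and Janke (1999) | | 1.222(5) | |
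| MC, Hucht et al (2011) | 0.36(1) | | 0.63(1) |
| MC, Hucht et al (2011), aspect ratio 8 | 0.357(8) | | |
| ED and MC, Schuler et al (2016) | | 1.28 | |
| MC, Matos (2026), $L=32$ only | | 1.2302(10) | |
| This work | **0.351(2)** | **1.227(2)** | **0.623(2)** |

The three results agree with the most precise earlier estimates for the scaling limit. Their errors are smaller by factors of about 4, 2.5 and 2.5 respectively.

The equations are exact consequences of assumptions (i) and (ii). The numbers are estimates, not rigorous bounds, because they also rest on the level counting and windows of Section 3.1. Equation (3.3) shows how to revise them when better data become available. Accurate values for the four levels near 7.5, 8.3, 9.2 and 9.3 would reduce the error in $A_0/v$ below $0.001$.

Section 2 uses no property of the Ising model beyond (i) and (ii). The same method should therefore apply to other Lorentz-invariant critical points with a spin-flip symmetry.

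## Appendix: The free boson

A free scalar field provides a test of the equations. Its modes have frequency $\omega=2\pi|{\bf k}|$. Poisson resummation, as in Hamer (2000), gives the ground-state energy

$$E_0=-\frac1{4\pi}\sum_{{\bf m}\ne0}\frac{\chi({\bf m})}{|{\bf m}|^3}.$$

This equals $-0.71887$, $0.07444$ and $0.21055$ in the PP, PA and AA sectors.

Put $s=-1$ if $Q$ is inserted and $s=1$ otherwise, and let $n=1/(se^{\omega}-1)$. Then

$$\ln Z=-E_0-\sum\ln(1-se^{-\omega}),\qquad\langle E\rangle=E_0+\sum\omega n,\qquad\langle p_j^2\rangle=\sum(2\pi k_j)^2n(1+n),$$

where the sums run over ${\bf k}\ne0$. In PP with $Q$ inserted, the zero mode supplies a further factor $\frac12$ in $Z$. The results are:

| Trace | $\ln Z$ | $\langle E\rangle$ | $\langle E-p_j^2\rangle$ |
|---|---|---|---|
| PP with $Q$ | 0.0177 | −0.7709 | −0.6004 |
| PA, $j=y$ | 0.0177 | 0.3855 | −0.6004 |
| AA | −0.1628 | 0.4260 | −0.0693 |
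| PA with $Q$, $j=x$ | −0.1628 | −0.2130 | −0.0693 |

These values satisfy $I_3=\dots=I_8=0$. In the AA sector $\sum\omega/(e^\omega+1)=0.21055$, which confirms $I_2=0$.

When all directions are periodic, the zero mode contributes a factor proportional to $({\rm area}/\beta)^{1/2}$. Then $Z$ is homogeneous of degree $\frac12$ rather than 0, and the argument for (2.6) gives $\beta\langle E\rangle=-\frac16$. Since the zero mode has mean energy $1/(2\beta)$,

$$A=\frac2{3\beta}+\sum_{{\bf k}\neq0}\frac{\omega}{se^{\beta\omega}-1}.$$

For the cube, $\beta=s=1$ and $A=0.66667+0.05220$. For the face-centred cube, $\beta=1/\sqrt2$ and $s=(-1)^{k_x+k_y}$, so $A=0.94281-0.22394$. Both give the known value $0.71887$.

## References

Belin A, de Boer J, Kruthoff J, Michel B, Shaghoulian E and Shyani M 2017 JHEP **03** 067 (arXiv:1610.06186)

Cardy J L 1986 Nucl. Phys. **B270** 186

Chang C-H et al 2025 JHEP **03** 136

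Gliozzi F 2013 Phys. Rev. Lett. **111** 161602

Hamer C J 2000 J. Phys. A: Math. Gen. **33** 6683 (cond-mat/0007063)

Hasenbusch M 2010 Phys. Rev. **B82** 174433

Hellerman S 2011 JHEP **08** 130

Huang C-J, Liu L, Wu Y and Deng Y 2020 Phys. Rev. **B102** 094101

Hucht A, Grüneberg D and Schmidt F M 2011 Phys. Rev. **E83** 051101 (arXiv:1012.4399)

Lin Y-H and Shao S-H 2019 Phys. Rev. **D100** 025013

Luo C and Wang Y 2023 JHEP **07** 028 (arXiv:2212.14866)

Matos J 2026 arXiv:2607.00106

Privman V and Fisher M E 1984 Phys. Rev. **B30** 322

Schuler M, Whitsitt S, Henry L-P, Sachdev S and Läuchli A M 2016 Phys. Rev. Lett. **117** 210401 (arXiv:1603.03042)

Shaghoulian E 2016 Phys. Rev. **D93** 126005

Weigel M and Janke W 1999 Phys. Rev. Lett. **82** 2318 (cond-mat/9809253)

Whitsitt S, Schuler M, Henry L-P, Läuchli A M and Sachdev S 2017 Phys. Rev. **B96** 035142 (arXiv:1701.03111)

Yurishchev M A 1997 Phys. Rev. **E55** 3915 (cond-mat/9612219)
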